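\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[A short proof of singularity suppression]{A Short Proof of Convection-Induced Singularity Suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer, Xu, and Zlato\v s showed that an incompressible drift with a small dissipation time prevents blow-up in a general class of non-linear parabolic PDEs. We give a short proof of their theorem, in which the uniform bound and the exponential decay both come from one comparison with a scalar ODE. We also give an elementary proof of their second main result, which says that cellular flows with large effective diffusivities have small dissipation times after rescaling. This proof improves their quantitative bound, and we obtain examples in every dimension $d\geq 2$.
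\end{abstract}

\maketitle

\section{Introduction and main results}

Stirring can greatly speed up diffusive relaxation \cite{CKRZ08}, and the gain may be enough to overcome non-linear growth. For the Keller-Segel model of chemotaxis, this was shown for mixing flows in \cite{KX16} and for shear flows in \cite{BH17}. Iyer, Xu, and Zlato\v s \cite{IXZ21} then found a general principle: for a large class of equations, it suffices that the flow have a small dissipation time. They also proved that simple cellular flows can meet this requirement. The purpose of this paper is to give short proofs of both results. No result from \cite{IXZ21} is used in these proofs.

\subsection*{Suppression of blow-up}

Let $\T^d=\R^d/\Z^d$. We write $\|\cdot\|$ for the norm of $L^2(\T^d)$, $L^2_0(\T^d)$ for the subspace of mean-zero functions, and $\theta_t$ for $\theta(t,\cdot)$. Consider the equation
\begin{equation}\label{e:theta}
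  \partial_t\theta+u\cdot\nabla\theta=\Delta\theta+N(\theta)\,,
\end{equation}
where $u\in L^\infty((0,\infty)\times\T^d)$ is divergence-free and $N\colon H^1(\T^d)\to L^2_0(\T^d)$ is measurable. Following \cite{IXZ21}, we assume that all $\varphi\in H^1(\T^d)$ satisfy
\begin{align}
  \Big|\int_{\T^d}\varphi N(\varphi)\,dx\Big|
    &\leq(1-\epsilon_0)\|\nabla\varphi\|^2+F(\|\varphi\|)\,,\tag{H1}\label{H1}\\
  \|N(\varphi)\|&\leq C_0\|\nabla\varphi\|^2+G(\|\varphi\|)\,,\tag{H2}\label{H2}
\end{align}
with constants $\epsilon_0\in(0,1]$ and $C_0\geq0$, and increasing continuous functions $F,G\colon[0,\infty)\to[0,\infty)$.

\begin{definition}
Denote by $\cS_{s,t}$ the operator that takes $\varphi_s$ to $\varphi_t$ for solutions to
\begin{equation}\label{e:ad}
  \partial_t\varphi+u\cdot\nabla\varphi=\Delta\varphi\,.
\end{equation}
The \emph{dissipation time} $\tau_*(u)$ is the infimum of those $t\geq0$ for which $\sup_{s\geq0}\|\cS_{s,s+t}\|_{L^2_0\to L^2_0}\leq\frac12$.
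\end{definition}

By a \emph{mild solution} to \eqref{e:theta} on $[0,T)$ we mean a function
\[
  \theta\in L^2_{\mathrm{loc}}((0,T),H^1(\T^d))\cap C([0,T),L^2_0(\T^d))
\]
such that $\theta_t=\cS_{0,t}\theta_0+\int_0^t\cS_{r,t}N(\theta_r)\,dr$ for all $t\in[0,T)$. The main theorem of \cite{IXZ21} reads as follows.

\begin{theorem}[Theorem 1.2 in \cite{IXZ21}]\label{t:main}
Let $N$ satisfy \eqref{H1} and \eqref{H2}, and let $\theta$ be a mild solution to \eqref{e:theta} on $[0,T)$. There is $\tau_0>0$, depending only on $\|\theta_0\|$ and $N$, such that $\tau_*(u)\leq\tau_0$ implies
\[
  \sup_{t\in[0,T)}\|\theta_t\|\leq2\|\theta_0\|+1\,.
\]
If in addition $T=\infty$ and
\begin{equation}\label{e:vanish}
  \limsup_{y\to0^+}\frac{\sqrt{F(y)}+G(y)}{y}<\infty\,,
\end{equation}
then $\|\theta_t\|$ decays exponentially as $t\to\infty$.
\end{theorem}

An application of this theorem can be found in \cite{FHXZ21}, and a fourth order analog in \cite{FM22}. We do not know of a proof other than the original one. That proof first estimates the doubling time of $\|\theta_t\|$. On each interval of length $\tau_*(u)$ it then uses either the energy inequality or Duhamel's formula, according to whether $\int\|\nabla\theta_t\|^2dt$ is large or small, and it concludes by induction. Decay requires a second such argument with a more delicate threshold.

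We start from the same two estimates, but we add them, with weights that make the gradient terms cancel. The sum shows at once that $\|\theta_t\|$ cannot reach a suitable barrier, and the two claims correspond to a constant and an exponential barrier. The doubling time, the case distinctions, and the inductions are then all unnecessary. Examining the first contact with a barrier is a standard device for inequalities with delay (see, e.g., \cite{Hal66}).

\subsection*{Cellular flows}

The second main result of \cite{IXZ21} supplies flows to which Theorem~\ref{t:main} applies. Let $R_jx=x-2x_je_j$. We call a time-independent divergence-free field $u\in W^{1,\infty}(\T^d)$ \emph{cellular} if it is symmetric in all coordinates, that is,
\begin{equation}\label{e:sym}
  u(R_jx)=R_ju(x)\qquad\text{for all $x\in\T^d$ and $j=1,\dots,d$}\,.
\end{equation}
Such a field is automatically mean-zero. If $X_t$ solves $dX_t=\sqrt2\,dB_t-u(X_t)\,dt$ on $\R^d$ with $X_0=x$, where $B_t$ is a standard Brownian motion, then the \emph{effective diffusivities} of $u$ are
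\[
  D_j(u)=\lim_{t\to\infty}\frac{\mathbb E\,|(X_t-x)\cdot e_j|^2}{2t}\,,
  \qquad D(u)=\min_{1\leq j\leq d}D_j(u)\,.
\]
The following result contains Theorem 1.3 in \cite{IXZ21}.

\begin{theorem}\label{t:cell}
There is $C_d<\infty$ such that for each cellular flow $u$ on $\T^d$ and each $\nu\in\N$, the flow $v(x)=-\nu u(\nu x)$ satisfies
\begin{equation}\label{e:cell}
  \tau_*(v)\leq\frac{C_d}{D(u)}\Big(1+\frac{\|u\|_{L^\infty}^2}{\nu^2}\Big)\,.
\end{equation}
Hence if $u_n$ are cellular with $D(u_n)\to\infty$, and $\nu_n\in\N$ satisfy $\nu_n\geq\|u_n\|_{L^\infty}$, then the flows $v_n(x)=-\nu_nu_n(\nu_nx)$ have $\tau_*(v_n)\to0$. Moreover, for each $d\geq2$ there are smooth cellular flows on $\T^d$ with arbitrarily small dissipation times.
\end{theorem}

The proof in \cite{IXZ21} combines a short time displacement estimate for $X_t$ from \cite{Zla11} with heat kernel bounds and a reflection argument. It gives $\tau_*(v_n)\leq CD(u_n)^{-1/(16d)}\ln(1+D(u_n))$ for an explicit $\nu_n$. For that $\nu_n$, the right-hand side of \eqref{e:cell} is at most $2C_dD(u_n)^{-1/2}$. The last claim is proved in \cite{IXZ21} for $d\in\{2,3\}$, and is left open there for $d\geq4$.

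Two later papers treat particular flows in two dimensions by other methods. Iyer and Zhou \cite{IZ23} use coupling, and for their flows they obtain bounds that are sharper than \eqref{e:cell} in the range of parameters they consider. Feng, Li, Liu, and Xu \cite{FLLX26} give a qualitative argument based on a resolvent estimate and on the eigenfunctions of $u\cdot\nabla$. Our proof covers all cellular flows. It uses two classical tools of periodic homogenization, correctors and the Bloch decomposition \cite{BLP78,CV97}, to reduce \eqref{e:cell} to a linear scalar ODE.

\subsection*{Organization of the paper}
Section~\ref{s:bounds} contains the proof of Theorem~\ref{t:main}, and Section~\ref{s:cell} that of Theorem~\ref{t:cell}. The two sections can be read independently.

\section{Uniform energy bounds via a comparison principle}\label{s:bounds}

In this section we write $\tau_*=\tau_*(u)$ and let
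\[
  K=\frac{C_0}{\epsilon_0}\,,\qquad H=KF+G\,.
\]
Both claims of Theorem~\ref{t:main} will follow from the next result.

\begin{proposition}\label{p:comp}
Let $N$ satisfy \eqref{H1} and \eqref{H2}, and let $\theta$ be a mild solution to \eqref{e:theta} on $[0,T)$. If $b\in C^1([0,\infty))$ is positive and non-increasing, $b(0)\geq2\|\theta_0\|$, and
\begin{equation}\label{e:super}
  (1+Kb)\,b'>H(b)-\frac{b}{2\tau_*}\qquad\text{on }[0,\infty)\,,
\end{equation}
then $\|\theta_t\|<b(t)$ for all $t\in[0,T)$.
\end{proposition}

We first recall the standard linear facts that we need (see, e.g., \cite[Sections 5.9.2 and 7.1.2]{Eva98}). The operators $\cS_{s,t}$ are contractions on $L^2(\T^d)$, and $\cS_{s,t}\cS_{r,s}=\cS_{r,t}$. They are strongly continuous in $t$, so $\|\cS_{s,s+\tau_*}\|_{L^2_0\to L^2_0}\leq\frac12$ and $\tau_*>0$. Finally, if $g\in L^2(\T^d)$ and $f\in L^1((s,t),L^2(\T^d))$, then $\varphi_r=\cS_{s,r}g+\int_s^r\cS_{\sigma,r}f_\sigma\,d\sigma$ obeys the energy identity
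\begin{equation}\label{e:linear}
  \frac12\|\varphi_t\|^2+\int_s^t\|\nabla\varphi_r\|^2\,dr
  =\frac12\|g\|^2+\int_s^t\int_{\T^d}\varphi_rf_r\,dx\,dr\,.
\end{equation}
This is usually stated for $f\in L^2_tL^2_x$. It extends to $f\in L^1_tL^2_x$ by density, because contractivity and \eqref{e:linear} bound both $\sup_r\|\varphi_r\|$ and $\|\nabla\varphi\|_{L^2_tL^2_x}$ by $\|g\|+\|f\|_{L^1_tL^2_x}$.

\begin{proof}[Proof of Proposition~\ref{p:comp}]
Let $y(t)=\|\theta_t\|$ and $0<s<t<T$. Then $N(\theta)\in L^1((s,t),L^2(\T^d))$ by \eqref{H2}, and $\theta_t=\cS_{s,t}\theta_s+\int_s^t\cS_{r,t}N(\theta_r)\,dr$. So \eqref{e:linear} with \eqref{H1}, and the triangle inequality with \eqref{H2}, give
\begin{gather*}
  \frac12y(t)^2+\epsilon_0\int_s^t\|\nabla\theta_r\|^2\,dr
    \leq\frac12y(s)^2+\int_s^tF(y)\,dr\,,\\
  y(t)\leq\|\cS_{s,t}\theta_s\|+C_0\int_s^t\|\nabla\theta_r\|^2\,dr+\int_s^tG(y)\,dr\,.
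\end{gather*}
The first inequality extends to $s=0$ by monotone convergence, and then the second holds for $s=0$ as well. Adding $K$ times the first to the second yields
\begin{equation}\label{e:key}
  y(t)+\frac K2y(t)^2\leq\|\cS_{s,t}\theta_s\|+\frac K2y(s)^2+\int_s^tH(y)\,dr\,.
\end{equation}

If the claim fails, there is a first time $t>0$ with $y(t)=b(t)$. Let $s=\max\{t-\tau_*,0\}$. Then $\|\cS_{s,t}\theta_s\|\leq\frac12b(s)$, by the definition of $\tau_*$ if $s>0$, and by $y(0)\leq\frac12b(0)$ if $s=0$. Since $y\leq b$ on $[s,t]$ and $H$ is increasing, \eqref{e:key} shows that
\begin{align*}
  \int_s^t(1+Kb)\,b'\,dr=\Big[b+\frac K2b^2\Big]_s^t
  &\leq\int_s^tH(b)\,dr-\frac{b(s)}2\\
  &\leq\int_s^t\Big(H(b)-\frac b{2\tau_*}\Big)\,dr\,,
\end{align*}
where the last step uses $\int_s^tb\,dr\leq\tau_*b(s)$. This contradicts \eqref{e:super}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
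Let $M=2\|\theta_0\|+1$. The constant $b\equiv M$ satisfies \eqref{e:super} when $2\tau_*H(M)<M$, so the first claim holds with $\tau_0=M/(2H(M)+1)$.

If \eqref{e:vanish} holds, then $L(M)=\sup_{0<y\leq M}H(y)/y$ is finite. In this case we take $\tau_0=1/(4L(M)+1)$ and
\[
  b(t)=M\exp\Big(-\frac{t}{4(1+KM)\tau_*}\Big)\,.
\]
For $\tau_*\leq\tau_0$ we have $(1+Kb)\,b'\geq-\frac b{4\tau_*}>H(b)-\frac b{2\tau_*}$. Hence $\|\theta_t\|<b(t)$ on $[0,T)$, which gives both claims.
\end{proof}

\begin{remark}
The explicit thresholds and the decay estimate from \cite[Section 2]{IXZ21} are also recovered. With $B=\|\theta_0\|>0$, the threshold there for the first claim is at most $B/(2H(M))$, which is more restrictive than $2\tau_*H(M)<M$. The threshold for the second claim is at most $1/(8L(2B))$, and the estimate is
\[
  \|\theta_t\|\leq2\Psi^{\lfloor t/\tau_*\rfloor}(B)\,,
  \qquad\Psi(y)=y-\min\Big\{\frac y{16},\frac1{8K}\Big\}\,,
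\]
with $\Psi^n$ the $n$-th iterate. When $\tau_*\leq1/(8L(2B))$, Proposition~\ref{p:comp} applies to $b=2\beta$, where $(1+2K\beta)\beta'=-\beta/(3\tau_*)$ and $\beta(0)=B$. The quantity $\ln\beta+2K\beta$ drops by $\frac13$ in time $\tau_*$, while one application of $\Psi$ lowers it by at most $\frac1{15}+\frac14<\frac13$. So $\beta(n\tau_*)\leq\Psi^n(B)$, and the estimate follows. In particular, the application to the Keller-Segel system in \cite[Section 3]{IXZ21}, which is based on this estimate, needs no change.
\end{remark}

\section{Dissipation times of cellular flows}\label{s:cell}

We now turn to Theorem~\ref{t:cell}. Given a cellular flow $u$, let the \emph{corrector} $\eta_j$ be the mean-zero solution to
\[
  \Delta\eta_j-u\cdot\nabla\eta_j=u\cdot e_j\qquad\text{on }\T^d\,.
\]
It exists and is unique by the Lax-Milgram lemma, and it is $C^2$ by elliptic regularity. The functions $w_j(x)=x_j+\eta_j(x)$ have periodic gradients and satisfy
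\begin{equation}\label{e:w}
  \Delta w_j=u\cdot\nabla w_j\qquad\text{on }\R^d\,.
\end{equation}
We write $w=(w_1,\dots,w_d)$ and recall the classical formula (see \cite{BLP78,FP94})
\begin{equation}\label{e:D}
  D_j(u)=\|\nabla w_j\|^2=1+\|\nabla\eta_j\|^2\,.
\end{equation}
Indeed, It\^o's formula and \eqref{e:w} give $\mathbb E|w_j(X_t)-w_j(x)|^2=2\int_0^t\mathbb E|\nabla w_j(X_s)|^2\,ds$. This implies \eqref{e:D} because $\eta_j$ is bounded and the law of $X_s$ modulo $\Z^d$ converges to the Lebesgue measure.

\begin{lemma}\label{l:corr}
We have $\eta_j(x)=0$ when $x_j\in\frac12\Z$, and $\|\eta_j\|_{L^\infty}\leq\frac12$. Moreover, with $\kappa=d\,(2+3\|u\|_{L^\infty})D(u)^{-1/2}$, each $k\in\R^d$ satisfies
\begin{equation}\label{e:L4}
  \|\nabla(k\cdot w)\|^2=\sum_{j=1}^dk_j^2D_j(u)
  \qquad\text{and}\qquad
  \|\nabla(k\cdot w)\|_{L^4}^2\leq\kappa\|\nabla(k\cdot w)\|^2\,.
\end{equation}
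\end{lemma}

\begin{proof}
By \eqref{e:sym} and uniqueness, $\eta_j$ is odd in $x_j$ and even in the other variables. So $\nabla w_i\cdot\nabla w_j$ is odd in $x_j$ when $i\neq j$, and the identity in \eqref{e:L4} follows from \eqref{e:D}. Being odd and periodic, $\eta_j$ vanishes when $x_j\in\frac12\Z$. The maximum principle for \eqref{e:w} on the slab $0\leq x_j\leq\frac12$, with the other variables periodic, now shows that $0\leq w_j\leq\frac12$ there. Hence $\|\eta_j\|_{L^\infty}\leq\frac12$.

Next, integration by parts and $\|\nabla^2\eta_j\|=\|\Delta\eta_j\|$ yield
\[
  \|\nabla\eta_j\|_{L^4}^4
  =-\int_{\T^d}\eta_j\,\nabla\cdot\big(|\nabla\eta_j|^2\nabla\eta_j\big)\,dx
  \leq\frac32\|\Delta\eta_j\|\,\|\nabla\eta_j\|_{L^4}^2\,.
\]
Since $\Delta\eta_j=u\cdot\nabla w_j$ and $D_j(u)\geq D(u)\geq1$, we obtain
\[
  \|\nabla w_j\|_{L^4}^2\leq2+2\|\nabla\eta_j\|_{L^4}^2
  \leq2+3\|u\|_{L^\infty}D_j(u)^{1/2}\leq\frac\kappa dD_j(u)\,.
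\]
It remains to use $\|\nabla(k\cdot w)\|_{L^4}^2\leq d\sum_jk_j^2\|\nabla w_j\|_{L^4}^2$.
\end{proof}

Note that $\kappa\geq1$, by \eqref{e:L4} and H\"older's inequality. The idea now is to test solutions against a plane wave written in the coordinates $w$.

\begin{proof}[Proof of Theorem~\ref{t:cell}]
Let $\varphi$ be a complex-valued mean-zero solution to \eqref{e:ad} with drift $v$ and $\|\varphi_0\|=1$. For $k\in\Z^d\cap(-\frac\nu2,\frac\nu2]^d$, let $V_k$ be the space of functions in $L^2(\T^d)$ with frequencies in $k+\nu\Z^d$. These are the joint eigenspaces of the translations by $\frac1\nu e_j$, and they form an orthogonal decomposition of $L^2(\T^d)$. As $v$ is $\frac1\nu$-periodic, the evolution preserves each of them. So in estimating $\|\cS_{0,t}\|_{L^2_0\to L^2_0}$, we may assume that $\varphi_t\in V_k$ for some $k$ and all $t$.

Let
\[
  p(x)=\frac{2\pi}\nu\,k\cdot w(\nu x)\,,\qquad h=e^{ip}\,,\qquad
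  a(t)=\int_{\T^d}\varphi_t\bar h\,dx\,,\qquad\rho_t=\varphi_t-a(t)h\,.
\]
Then $h$ is a function on $\T^d$ with $|h|=1$, and $a(t)h$ is the multiple of $h$ closest to $\varphi_t$. We will estimate $\rho$ and $a$ in turn.

Lemma~\ref{l:corr} gives $|h-e^{2\pi ik\cdot x}|\leq\pi\sqrt d\,|k|/\nu$, and all points of $k+\nu\Z^d$ other than $k$ have length at least $\frac\nu2$. If $c$ is the $k$-th Fourier coefficient of $\varphi_t$, then $2\pi|k||c|\leq\|\nabla\varphi_t\|$, and so
\begin{align*}
  \|\rho_t\|\leq\|\varphi_t-ch\|
  &\leq\|\varphi_t-ce^{2\pi ik\cdot x}\|+\frac{\pi\sqrt d\,|k||c|}\nu\\
  &\leq\Big(\frac1\pi+\frac{\sqrt d}2\Big)\frac{\|\nabla\varphi_t\|}\nu
  \leq\frac{\sqrt d}\nu\|\nabla\varphi_t\|\,.
\end{align*}
From $\int_0^\infty\|\nabla\varphi_t\|^2dt\leq\frac12$ we conclude that
\begin{equation}\label{e:rho}
  \|\rho\|_{L^2((0,\infty)\times\T^d)}\leq\frac{\sqrt d}{\sqrt2\,\nu}\,.
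\end{equation}

If $k=0$, then $h\equiv1$ and $a\equiv0$. Otherwise let $\Lambda=\|\nabla p\|^2$. By \eqref{e:L4} we have $\Lambda\geq4\pi^2D(u)$ and $\|\nabla p\|_{L^4}^2\leq\kappa\Lambda$. By \eqref{e:w} we have $\Delta p+v\cdot\nabla p=0$, so $(\Delta+v\cdot\nabla)\bar h=-|\nabla p|^2\bar h$. Therefore
\[
  a'(t)=-\int_{\T^d}|\nabla p|^2\varphi_t\bar h\,dx
  =-\Lambda a(t)-\int_{\T^d}|\nabla p|^2\rho_t\bar h\,dx\,.
\]
The last integral has modulus at most $\kappa\Lambda\|\rho_t\|$, and $|a(0)|\leq1$. Hence
\[
  |a(t)|\leq e^{-\Lambda t}+\kappa\int_0^t\Lambda e^{-\Lambda(t-s)}\|\rho_s\|\,ds\,,
\]
and Young's convolution inequality gives
\begin{equation}\label{e:a}
  \|a\|_{L^2(0,\infty)}\leq\frac1{\sqrt{8\pi^2D(u)}}+\kappa\|\rho\|_{L^2((0,\infty)\times\T^d)}\,.
\end{equation}

Since $\|\varphi_t\|$ is non-increasing, \eqref{e:rho} and \eqref{e:a} show that
\[
  \sqrt t\,\|\varphi_t\|\leq\|\varphi\|_{L^2((0,\infty)\times\T^d)}
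  \leq Q:=\frac1{\sqrt{8\pi^2D(u)}}+\frac{(1+\kappa)\sqrt d}{\sqrt2\,\nu}\,.
\]
The number $Q$ does not depend on $k$, and $v$ does not depend on time. Thus
\[
  \tau_*(v)\leq4Q^2\leq\frac1{\pi^2D(u)}+\frac{16d\kappa^2}{\nu^2}\,,
\]
which proves \eqref{e:cell} and with it the second claim. For the last claim, apply the second to $u_n=nu$, with $u$ from Example~\ref{x:2} or Example~\ref{x:d} below.
\end{proof}

It remains to find smooth cellular flows with $D(Au)\to\infty$ as $A\to\infty$. These are known for $d=2$ \cite{FP94,Kor04} and for $d=3$ \cite{RZ07}, and \cite{IXZ21} quotes these results. We give a direct argument for all $d\geq2$. Its first step, which passes from bounded effective diffusivities to a first integral, is standard (see \cite{FP94,RZ07}).

Let $\hat x_j\in\R^{d-1}$ be the point $x$ with its $j$-th coordinate deleted. By a \emph{$j$-tube} we mean a set $\{x:0<x_j<\frac12,\ \hat x_j\in U\}$, where $U$ is an open ball.

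\begin{lemma}\label{l:tube}
Let $u$ be a smooth cellular flow. If each point $x$ of some $j$-tube lies on the same streamline as its mirror image $x^*=R_jx+\frac12e_j$, then $D_j(Au)\to\infty$ as $A\to\infty$.
\end{lemma}

\begin{proof}
If not, then by \eqref{e:D} there are $A_n\to\infty$ such that the $j$-th correctors of $A_nu$ converge weakly in $H^1(\T^d)$ to some $\eta$. Let $W=x_j+\eta$. Dividing \eqref{e:w} for the flow $A_nu$ by $A_n$, we find in the limit that $u\cdot\nabla W=0$. By Lemma~\ref{l:corr}, $W$ has trace $0$ on $\{x_j=0\}$ and trace $\frac12$ on $\{x_j=\frac12\}$.

Let $\Phi_t$ be the measure preserving flow of $u$ on $\R^d$. For each $t$ we have $W\circ\Phi_t=W$ almost everywhere. By Fubini's theorem, almost every $x$ therefore satisfies $W(\Phi_t(x))=W(x)$ for almost all $t\in\R$. If two such points lie on one streamline, then $W$ takes the same value at both. So $W(x)=W(x^*)$ almost everywhere in the tube. The traces of $W$ on the two ends of the tube then agree, a contradiction.
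\end{proof}

Both examples use the following observation. Let $\psi$ be smooth and positive on an open rectangle in the plane, with $\ln\psi$ strictly concave and $\psi\to0$ at the boundary. Then each level set of $\psi$ is a point or a closed convex curve without critical points. It is therefore a single streamline of $\nabla^\perp\psi$.

\begin{example}\label{x:2}
For $d=2$, let $\psi(x)=\sin(2\pi x_1)\sin(2\pi x_2)$ and $u=\nabla^\perp\psi$. The observation applies on $(0,\frac12)^2$, and $\psi(x^*)=\psi(x)$ for both $j=1$ and $j=2$. Hence $D(Au)\to\infty$ by Lemma~\ref{l:tube}.
\end{example}

\begin{example}\label{x:d}
For $d\geq3$, we use one tube for each direction. Let $U_j\subseteq\R^{d-1}$ be the ball with center $z_j=\frac j{2d+2}(1,\dots,1)$ and radius $r=\frac1{5d+5}$, and let $Z_j$ be the corresponding $j$-tube. The closures of $Z_i$ and $Z_j$ are disjoint for $i\neq j$, as one sees from any third coordinate. Also, $\overline{Z_j}$ meets the boundary of $[0,\frac12]^d$ only in the faces $x_j\in\{0,\frac12\}$. For each $j$ fix an index $i\neq j$, and on $Z_j$ let
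\[
  \psi_j(x)=\sin(2\pi x_j)\exp\Big(-\frac1{r^2-|\hat x_j-z_j|^2}\Big)\,,
  \qquad u=(\partial_i\psi_j)\,e_j-(\partial_j\psi_j)\,e_i\,.
\]
Let $u=0$ elsewhere in $(0,\frac12)^d$, and extend $u$ by continuity, \eqref{e:sym}, and periodicity. As $\partial_i\psi_j$ is odd and $\partial_j\psi_j$ is even across the faces $x_j\in\{0,\frac12\}$, the extension across them is given by the same formula. So $u$ is a smooth cellular flow.

The streamlines in $Z_j$ lie in planes parallel to $e_i$ and $e_j$. Each such plane that meets $Z_j$ cuts it in a rectangle, on which the observation applies to $\psi_j$. Since $\psi_j(x^*)=\psi_j(x)$, Lemma~\ref{l:tube} gives $D_j(Au)\to\infty$ for every $j$, and thus $D(Au)\to\infty$.
\end{example}

\end{document}
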